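# A short proof that torsion-free Abelian groups of size continuum admit countably compact group topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trianon Fraga and Rodrigues proved in ZFC that every torsion-free Abelian group of cardinality $\mathfrak c$ admits a Hausdorff countably compact group topology without nontrivial convergent sequences. We give a short, elementary and self-contained proof. The required characters come from a counting argument and a product of Fejér kernels.

## 1. Introduction

We work in ZFC and give a new proof of the following theorem.

**Theorem 1** (Trianon Fraga and Rodrigues [7, Theorem 1.1]). *Every torsion-free Abelian group of cardinality $\mathfrak c$ admits a Hausdorff countably compact group topology in which every convergent sequence is eventually constant.*

**Previous results.** Tkachenko [6] constructed such a topology on the free Abelian group of rank $\mathfrak c$ under the Continuum Hypothesis. Later constructions used a form of Martin's Axiom [3] or selective ultrafilters [4]. Hrušák, van Mill, Ramos-García and Shelah [2] found the first ZFC example of an infinite countably compact group without nontrivial convergent sequences. Their group is Boolean. The torsion-free case was settled in [7], together with Wallace's problem on cancellative semigroups, which Robbie and Svetlichny [5] had solved under the Continuum Hypothesis. The proof in [7] is the only earlier proof of Theorem 1 that I know.

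**What is new.** The main work in [7] is to construct a character that is nontrivial at a given point and almost trivial on most of each set in a sequence of finite "blocks". That construction occupies Sections 3, 4 and 6 of [7] and has three parts:

- a uniform Kronecker lemma, proved with the Arzelà–Ascoli theorem, the Stone–Weierstrass theorem and Haar measure on annihilators;
- a deletion lemma, proved by a maximality argument and bounds for integer linear dependences;
- a fusion of successive approximating characters.

Lemma 4 below replaces all three. It rests on two observations.

1. The character only needs to be close to $1$ *on average* over each block. One weighted mean achieves this for any finite number of blocks simultaneously, so no successive approximation is needed.
2. This mean requires independence only up to a coefficient bound that *does not depend on the size of the block*. We can therefore fix the bounds first, and then make each block so large that we can afford to delete one point for every bounded sum formed from the earlier blocks. In [7] the coefficient bound depends on the block size, which prevents this simple count.

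The weight is a Riesz-type product of Fejér kernels, a device used by Bohr and Jessen [1] to prove Kronecker's theorem. The surrounding scheme is a streamlined form of that in [7], which builds on earlier constructions such as [2, 4]. It uses basis vectors as prescribed limits, independent blocks, an almost disjoint family, and extension of characters along ultrafilters. All these steps are proved below, and no result of the cited papers is assumed.

## 2. Reduction to a statement about the reals

A *Hamel basis* is a basis of $\mathbb R$ as a vector space over $\mathbb Q$. We shall prove the following.

**Theorem 2.** *Let $B$ be a Hamel basis. There is a Hausdorff group topology on $(\mathbb R,+)$ in which every countably infinite set $S$ has a point of $B\setminus S$ in its closure.*

*Proof of Theorem 1 from Theorem 2.* A torsion-free Abelian group $G$ of cardinality $\mathfrak c$ embeds in, and spans, the rational vector space $\mathbb Q\otimes G$. This space has dimension $\mathfrak c$, so it is isomorphic to $\mathbb R$. We may thus assume that $B\subseteq G\le\mathbb R$ for some Hamel basis $B$. Give $G$ the subspace topology from Theorem 2.

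Every countably infinite subset of $G$ has an accumulation point in $G$ outside itself. Hence $G$ is countably compact, and its countable closed subsets are finite. A convergent sequence together with its limit forms a countable compact set, which is closed and therefore finite. Since $G$ is Hausdorff, the sequence is eventually constant. ∎

## 3. The main lemma

Let $\mathbb T=\{z\in\mathbb C:|z|=1\}$. A *character* is any homomorphism $\chi:\mathbb R\to\mathbb T$, continuous or not. The characters form a closed subset of $\mathbb T^{\mathbb R}$, hence a compact space under pointwise convergence. For a nonempty finite set $X\subseteq\mathbb R$, put

$$\delta(\chi,X)=\frac1{|X|}\sum_{y\in X}\bigl(1-\operatorname{Re}\chi(y)\bigr).$$

Note that $1-\operatorname{Re}z=\frac12|1-z|^2\in[0,2]$ for $z\in\mathbb T$.

Let $l\ge0$ be an integer. An *$l$-sum over* a finite set $X\subseteq\mathbb R$ is a number $\sum_{y\in X}c_yy$ with integer coefficients $|c_y|\le3^l$. Call $X$ *$l$-free* if different choices of these coefficients give different numbers. Define recursively

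$$r_l=\prod_{j<l}(2\cdot3^j+1)^{n_j},\qquad n_l=(l+1)\,r_l,$$

so that $r_0=n_0=1$. An *$l$-block* is an $l$-free set of size $n_l$. In particular, $\{x\}$ is a $0$-block whenever $x\ne0$.

**Lemma 3.** *Every infinite subset of $\mathbb R$ contains an $l$-block, for each $l$.*

*Proof.* Start with the empty set and add points one at a time. If $X$ is $l$-free, then $X\cup\{y\}$ is a larger $l$-free set unless $y=(u-v)/k$ for some $l$-sums $u,v$ over $X$ and some integer $1\le k\le2\cdot3^l$. This excludes only finitely many $y$. ∎

**Lemma 4.** *Let $x\ne0$ be real, and let $X_l$ be an $l$-block for each $l\ge1$. There is a character $\chi$ with $\chi(x)\ne1$ and $\delta(\chi,X_l)\to0$ as $l\to\infty$.*

*Proof.* Put $X_0=\{x\}$.

**Step 1: deletion.** Let $F_l$ be the set of numbers $u_0+\dots+u_{l-1}$, where each $u_j$ is a $j$-sum over $X_j$. Here $F_0=\{0\}$. Then $0\in F_l=-F_l$ and $|F_l|\le r_l$.

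Each nonzero $u\in F_l$ has at most one representation as an $l$-sum over $X_l$. If it has one, mark one point of $X_l$ whose coefficient in that representation is nonzero. Let $Y_l$ be the set of unmarked points of $X_l$. Then no nonzero element of $F_l$ is an $l$-sum over $Y_l$, and

$$|X_l\setminus Y_l|<r_l=\frac{|X_l|}{l+1}.\tag{1}$$

In particular, $Y_l\neq\varnothing$ and $Y_0=\{x\}$. For every $L$ and all integers $c_{l,y}$ with $|c_{l,y}|\le3^l$, we have

$$\sum_{l=0}^L\sum_{y\in Y_l}c_{l,y}\,y=0\quad\Longrightarrow\quad\text{all }c_{l,y}=0.\tag{2}$$

Otherwise, take the largest $l$ with a nonzero coefficient. The $l$-sum $\sum_{y\in Y_l}c_{l,y}y$ lies in $-F_l=F_l$, and it is nonzero because $X_l$ is $l$-free. This contradicts the choice of $Y_l$.

**Step 2: averaging.** A finite sum $f(t)=\sum_\lambda a_\lambda e^{i\lambda t}$ with distinct real frequencies $\lambda$ has mean value

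$$M(f)=\lim_{T\to\infty}\frac1T\int_0^Tf(t)\,dt=a_0.$$

Consider the Fejér kernel

$$K_m(\theta)=\frac1m\Bigl|\sum_{k=0}^{m-1}e^{ik\theta}\Bigr|^2=\sum_{|k|<m}\Bigl(1-\frac{|k|}m\Bigr)e^{ik\theta}.$$

Fix $L\ge1$ and put

$$P(t)=\prod_{l=0}^L\prod_{y\in Y_l}K_{3^l}(ty)\ \ge\ 0.$$

The expansion of $P$ has one term for each integer family $(k_{j,z})_{j\le L,\,z\in Y_j}$ with $|k_{j,z}|<3^j$. That term has frequency $\sum k_{j,z}z$ and coefficient $\prod(1-3^{-j}|k_{j,z}|)$.

By (2), only the zero family has frequency $0$. Now let $y\in Y_l$ with $l\le L$. A family has frequency $-y$ exactly when $k_{l,y}=-1$ and all its other entries vanish: add $1$ to $k_{l,y}$ and apply (2). For $l=0$ there is no such family. Hence

$$M(P)=1,\qquad M\bigl(P(t)e^{ity}\bigr)=1-3^{-l}\quad(0\le l\le L,\ y\in Y_l).\tag{3}$$

Define a continuous function on the space of characters by

$$\Phi_L(\chi)=\operatorname{Re}\chi(x)+\sum_{l=1}^L\delta(\chi,Y_l),$$

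and let $\chi_t$ be the character $y\mapsto e^{ity}$. Taking real parts in (3), and using $Y_0=\{x\}$, gives

$$M\bigl(P(t)\,\Phi_L(\chi_t)\bigr)=0+\sum_{l=1}^L3^{-l}<\frac12.$$

Since $P\ge0$ and $M(P)=1$, some real $t$ satisfies $\Phi_L(\chi_t)\le\frac12$.

**Step 3: compactness.** The sets $\{\chi:\Phi_L(\chi)\le\frac12\}$ are nonempty and closed, and they decrease with $L$. So some character $\chi$ lies in all of them. It satisfies $\operatorname{Re}\chi(x)\le\frac12$ and $\sum_{l\ge1}\delta(\chi,Y_l)\le\frac32$. Thus $\chi(x)\ne1$, and (1) gives

$$\delta(\chi,X_l)\le\delta(\chi,Y_l)+\frac2{l+1}\longrightarrow0.\qquad∎$$

## 4. Proof of Theorem 2

For $S\subseteq\mathbb R$, let $\operatorname{supp}S$ be the set of elements of $B$ that occur in the basis expansion of some member of $S$. It is countable when $S$ is countable.

**The limit points.** List the countably infinite subsets of $\mathbb R$ as $(S_\alpha)_{\alpha<\mathfrak c}$. Recursively choose distinct points $b_\alpha\in B$ such that

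$$b_\alpha\notin\bigcup_{\beta\le\alpha}\operatorname{supp}S_\beta.\tag{4}$$

This is possible because fewer than $\mathfrak c$ points are excluded at each stage. In particular, $b_\alpha\notin S_\alpha$. We shall put $b_\alpha$ into the closure of $S_\alpha$.

**The ultrafilters.** Fix infinite sets $A_\alpha\subseteq\{1,2,\dots\}$, for $\alpha<\mathfrak c$, with pairwise finite intersections. For example, number the nodes of the infinite binary tree and take its branches. By Lemma 3, choose an $l$-block $X_{\alpha,l}\subseteq S_\alpha-b_\alpha$ for all $\alpha$ and $l$.

Let $H_\alpha$ be the set of characters $\chi$ such that $\delta(\chi,X_{\alpha,l})\to0$ as $l\to\infty$ in $A_\alpha$. The sets

$$\{s\in S_\alpha:1-\operatorname{Re}\chi(s-b_\alpha)<\varepsilon\}\qquad(\chi\in H_\alpha,\ \varepsilon>0)$$

have the finite intersection property. Indeed, given a finite $E\subseteq H_\alpha$ and $\varepsilon>0$, choose $l\in A_\alpha$ with $\sum_{\chi\in E}\delta(\chi,X_{\alpha,l})<\varepsilon$. Then some $y\in X_{\alpha,l}$ satisfies $\sum_{\chi\in E}(1-\operatorname{Re}\chi(y))<\varepsilon$, and $s=y+b_\alpha$ lies in all the corresponding sets.

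Let $p_\alpha$ be an ultrafilter on $S_\alpha$ containing all these sets. Every $\chi\in H_\alpha$ then satisfies

$$p_\alpha\text{-}\lim_{s\in S_\alpha}\chi(s)=\chi(b_\alpha).\tag{5}$$

Call a character *good* if it satisfies (5) for every $\alpha<\mathfrak c$.

**Good characters separate points.** Fix $x\ne0$. Put

$$D_0=\operatorname{supp}\{x\},\qquad D_{k+1}=D_k\cup\bigcup_{b_\alpha\in D_k}\operatorname{supp}S_\alpha,\qquad D=\bigcup_kD_k.$$

Since the $b_\alpha$ are distinct, both $D$ and $\Gamma=\{\alpha:b_\alpha\in D\}$ are countable. The rational span of $D$ contains $x$, and it contains $S_\alpha\cup\{b_\alpha\}$ for every $\alpha\in\Gamma$.

Enumerate $\Gamma$ without repetitions as $\alpha_0,\alpha_1,\dots$ (the list may be finite or empty). For $l\ge1$, put $X_l=X_{\alpha_j,l}$, where $j$ is least with $l\in A_{\alpha_j}$. If there is no such $j$, let $X_l$ be any $l$-block. For each $\alpha\in\Gamma$, we have $X_l=X_{\alpha,l}$ for all but finitely many $l\in A_\alpha$. Lemma 4 therefore gives a character $\psi$ with $\psi(x)\ne1$ that lies in $H_\alpha$ for every $\alpha\in\Gamma$.

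We modify $\psi$ to obtain a good character $\chi$. Since $\mathbb R=\bigoplus_{b\in B}\mathbb Qb$, we may define $\chi$ separately on each summand. First put $\chi=\psi$ on $\mathbb Qb$ for every $b\in B\setminus\{b_\alpha:\alpha\notin\Gamma\}$. This includes every $b\in D$.

Now treat the indices $\alpha\notin\Gamma$ in increasing order. By (4), $\operatorname{supp}S_\alpha$ contains no $b_\gamma$ with $\gamma\ge\alpha$, so at stage $\alpha$ the values of $\chi$ on $S_\alpha$ are already determined. Their $p_\alpha$-limit exists because $\mathbb T$ is compact. Write it as $e^{i\theta}$ with $\theta\in\mathbb R$, and set

$$\chi(qb_\alpha)=e^{iq\theta}\qquad(q\in\mathbb Q).$$

The resulting character satisfies (5) for $\alpha\notin\Gamma$ by construction. It agrees with $\psi$ on the span of $D$, so it also satisfies (5) for $\alpha\in\Gamma$. Thus $\chi$ is good, and $\chi(x)=\psi(x)\ne1$.

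**The topology.** Give $\mathbb R$ the coarsest topology that makes all good characters continuous. This is a group topology, and it is Hausdorff because the good characters separate points. By (5), the ultrafilter $p_\alpha$ on $S_\alpha$ converges to $b_\alpha$. Hence $b_\alpha\in B\setminus S_\alpha$ lies in the closure of $S_\alpha$ for every $\alpha$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Wallace's problem

The solution of Wallace's problem in [7, Corollary 1.3] also follows at once.

**Corollary 5.** *There is a commutative, cancellative, countably compact Tychonoff topological semigroup that is not a group.*

*Proof.* Take the additive semigroup generated by $B$, with the subspace topology from Theorem 2. As a subsemigroup of a Hausdorff Abelian topological group, it is commutative, cancellative and Tychonoff. It contains $B$, so it is countably compact. It does not contain $0$, so it is not a group. ∎
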